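\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Convex hulls of tails and $\ell_\infty(E)$]{Convex hulls of tails and Kucher's $\ell_\infty(E)$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucher's problem asks if the super-reflexivity of $E$ makes $\ell_\infty(E)$ a Grothendieck space. Li, Luo, Wu and Zhou recently showed that it does, and that $\ell_\infty(E)$ even has Pe{\l}czy\'nski's property $(V)$. We give a short elementary proof of their theorem. For an operator that is not weakly compact, we construct disjointly supported bounded vectors whose images stay away from zero. Each is cut out of the difference of two convex combinations that almost minimize one quadratic functional. The proof needs no representation of the dual space, no weak compactness theorem for measures and no auxiliary reflexive space. The same argument gives their theorem on function modules, without the zero-dimensionality and separability assumptions.
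\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Grothendieck spaces} are the Banach spaces in whose duals weak-$*$ null sequences are weakly null. Equivalently, they are the spaces on which all $c_0$-valued operators are weakly compact. Reflexive spaces belong to this class, and so does $\ell_\infty$ \cite{Grothendieck1953}. See \cite{GonzalezKania2021} for a survey.

These two examples meet in the space $\ell_\infty(E)$ of bounded sequences in a reflexive space $E$. The first positive results on $\ell_\infty$-sums are due to Leung \cite{Leung1988}, Leung and R\"abiger \cite{LeungRabiger1990} and Kucher \cite{Kucher1999}. Kucher treated $B$-convex Banach lattices and raised the question for all super-reflexive $E$; see also \cite[Problem~29]{GonzalezKania2021}. Li, Luo, Wu and Zhou answered it with the following theorem, of which we give a simpler proof.

\begin{thm}[{\cite[Theorem~1.1]{LLWZ}}]\label{thm:main}
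If $E$ is a real or complex super-reflexive Banach space, then $\ell_\infty(E)$ has Pe{\l}czy\'nski's property $(V)$ and the Grothendieck property.
\end{thm}

The proof in \cite{LLWZ} regards $\ell_\infty(E)$ as a function module over $\beta\N$ with ultrapower stalks, reduces to a uniformly separable submodule, and represents functionals by a theorem of Gierz. The Dieudonn\'e--Grothendieck and Dunford--Pettis criteria then show that certain measures $\mu_m$ have uniformly integrable densities with respect to a control measure. After truncation, the functionals factor through a uniformly convex space of $L_2$ type. Independently, Gao, Huang and Xu \cite[Corollary~3.6]{GHX} proved the Grothendieck property for countable $\ell_\infty$-sums of spaces with a common modulus of convexity. They use a domination inequality in place of Gierz's theorem, but they too work with a control measure on $\beta\N$, an auxiliary reflexive space and a weak compactness criterion.

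Our argument stays on the index set and directly builds the series that property $(V)$ calls for. We say that Banach spaces $E_t$, $t\in\Gamma$, have a \emph{common modulus of convexity} if there is $\delta:(0,2]\to(0,1]$ such that, for all $t$ and $\varepsilon$,
\begin{equation}\label{eq:modulus}
a,b\in B_{E_t},\quad \|a-b\|\ge\varepsilon
\quad\Longrightarrow\quad
\Bigl\|\frac{a+b}{2}\Bigr\|\le 1-\delta(\varepsilon).
\end{equation}
Requiring this only for unit vectors gives the same notion, after a change of $\delta$. For $A\subset\Gamma$, let $P_Ax=\mathbf 1_Ax$ be the coordinate projection on the $\ell_\infty$-sum of the $E_t$.

\begin{thm}\label{thm:disjoint}
Let $X=\bigl(\bigoplus_{t\in\Gamma}E_t\bigr)_{\ell_\infty}$, where the $E_t$ have a common modulus of convexity. If an operator $T:X\to Y$ is not weakly compact, then there are $\varepsilon>0$ and pairwise disjoint sets $D_1,D_2,\ldots\subset\Gamma$ with $\|TP_{D_k}\|>\varepsilon$ for all $k$.
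\end{thm}

Theorem~\ref{thm:main} follows from this in a few lines. Two changes account for the short proof. First, we replace the control measure by a weak-$*$ \emph{cluster point} $\mu$ of the measures $\mu_m$. A set that is small for $\mu$ is then small for infinitely many $\mu_m$, and this takes the place of uniform integrability. Second, we use uniform convexity only to compare two almost minimizers of $\int\|x(t)\|^2\,d\mu$, so no $L_2$-space has to be constructed or shown to be reflexive.

The separate ingredients are known. The measures $A\mapsto\|\phi\circ P_A\|$ occur in \cite{LLWZ,GHX}, and their analogues for $C(K,E)$ in \cite{Randrianantoanina1996}. The integral of the squared norm is taken from \cite{LLWZ}. Lemma~\ref{lem:triangular} is the operator form of a criterion of James \cite{James1964}. Minimizing over convex hulls of tails is the usual way to prove Koml\'os-type lemmas; see \cite[Lemma~A1.1]{DS1994} and \cite{BSV2012}. Our contribution is to combine them in a single gliding hump step, Proposition~\ref{prop:step}.

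Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:measures} introduces $\mu$ and the quadratic functional. Theorems~\ref{thm:disjoint} and~\ref{thm:main} are proved in Sections~\ref{sec:disjoint} and~\ref{sec:main}. Section~\ref{sec:modules}, which is not needed for either, adapts the argument to the function-module theorem of \cite{LLWZ}.

\textbf{Scalar convention.} The proofs apply to real and complex scalars alike. Operators are bounded linear maps between Banach spaces, $B_X$ is the closed unit ball of $X$, and $e_k$ is the $k$th unit vector of $\ell_\infty$.

\section{Preliminaries}\label{sec:prelim}

We call $\sum_k z_k$ \emph{weakly unconditionally convergent} (w.u.c.) in $X$ when $(\phi(z_k))_k\in\ell_1$ for all $\phi\in X^*$. \emph{Property $(V)$} \cite{Pelczynski1962} means that every operator on $X$ which sends w.u.c.\ series to unconditionally convergent series is weakly compact. To verify it, it suffices to find, for each non-weakly compact $T$, a w.u.c.\ series $\sum_k z_k$ with $\inf_k\|Tz_k\|>0$.

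We use the Hahn--Banach, Alaoglu and Goldstine theorems freely, together with their consequence that $T:X\to Y$ is weakly compact exactly when $T^{**}(X^{**})\subset Y$. Two more classical results are needed, and only to pass from Theorem~\ref{thm:disjoint} to Theorem~\ref{thm:main}.

\begin{thm}[Enflo \cite{Enflo1972}]\label{thm:enflo}
Every super-reflexive space has an equivalent uniformly convex norm.
\end{thm}

In a complex space, an equivalent uniformly convex real norm $|\cdot|$ gives the equivalent uniformly convex complex norm $\sup_{s\in\mathbb R}|e^{is}x|$.

\begin{lem}[Phillips; see {\cite[Chapter~VII]{Diestel1984}}]\label{lem:phillips}
If $(\psi_n)$ is weak-$*$ null in $\ell_\infty^*$, then $\sum_k|\psi_n(e_k)|\to0$ as $n\to\infty$.
\end{lem}

Failure of weak compactness will enter through the following standard lemma.

\begin{lem}\label{lem:triangular}
If $T:X\to Y$ is not weakly compact, there are $\varepsilon>0$ and sequences $(x_n)\subset B_X$ and $(\phi_m)\subset T^*(B_{Y^*})$ such that
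\begin{equation}\label{eq:triangular}
\phi_m(x_n)=0\quad(n<m),\qquad \re\phi_m(x_n)>5\varepsilon\quad(n\ge m).
\end{equation}
\end{lem}

\begin{proof}
Choose $x^{**}\in B_{X^{**}}$ and $\varepsilon>0$ with $\dist(T^{**}x^{**},Y)>5\varepsilon$. We construct the sequences inductively, with the extra condition $\re x^{**}(\phi_m)>5\varepsilon$. At stage $n$, let $F=\operatorname{span}\{Tx_j:j<n\}$. As $F$ is finite-dimensional, $F^{\perp\perp}=F$, so the restriction of $T^{**}x^{**}$ to $F^\perp$ has norm $\dist(T^{**}x^{**},F)>5\varepsilon$. Hence there is $y^*\in B_{Y^*}\cap F^\perp$ such that $\phi_n=T^*y^*$ satisfies $\re x^{**}(\phi_n)>5\varepsilon$. Goldstine's theorem now gives $x_n\in B_X$ with $\re\phi_m(x_n)>5\varepsilon$ for all $m\le n$.
\end{proof}

\section{Scalar measures and a quadratic functional}\label{sec:measures}

By a \emph{measure on $\Gamma$} we mean a finitely additive function $\mu$ from all subsets of $\Gamma$ to $[0,\infty)$. Simple functions are dense in $\ell_\infty(\Gamma)$, so such measures correspond to the positive linear functionals $f\mapsto\int f\,d\mu$ on $\ell_\infty(\Gamma)$. Let $X$ be the $\ell_\infty$-sum in Theorem~\ref{thm:disjoint}.

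\begin{lem}\label{lem:measure}
For $\phi\in X^*$, the formula $\mu_\phi(A)=\|\phi\circ P_A\|$ defines a measure on $\Gamma$ of total mass $\|\phi\|$.
\end{lem}

\begin{proof}
If $A$ and $A'$ are disjoint, then $P_{A\cup A'}(B_X)=P_A(B_X)+P_{A'}(B_X)$. Take the supremum of $\re\phi$ over both sides.
\end{proof}

Now fix a non-weakly compact $T:X\to Y$ with $\|T\|=1$, and take $\varepsilon$, $(x_n)$ and $(\phi_m)$ from Lemma~\ref{lem:triangular}. Then $\|\phi_m\|\le1$ and $\varepsilon<1$. Put $\mu_m=\mu_{\phi_m}$, and let $\mu$ be a weak-$*$ cluster point of the sequence $(\mu_m)$ in $\ell_\infty(\Gamma)^*$. It is a measure of mass at most $1$, and for every $U\subset\Gamma$,
\begin{equation}\label{eq:cluster}
\mu(U)<\varepsilon\quad\Longrightarrow\quad \mu_m(U)<\varepsilon\ \text{ for infinitely many } m.
\end{equation}
Define
\begin{equation}\label{eq:Q}
Q(x)=\int\|x(t)\|^2\,d\mu(t),\qquad C_n=\conv\{x_j:j\ge n\},\qquad q_n=\inf_{C_n}Q.
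\end{equation}
Here $C_n$ consists of finite convex combinations. The sets $C_n\subset B_X$ decrease, so the numbers $q_n$ increase to a limit $q\le1$.

\section{Proof of Theorem \ref{thm:disjoint}}\label{sec:disjoint}

The geometry enters through the well-known uniform convexity of the squared norm on the unit ball (compare \cite{Zalinescu1983}).

\begin{lem}\label{lem:square}
Assume \eqref{eq:modulus}, let $0<\varepsilon\le2$, and put $\gamma=(\varepsilon\delta(\varepsilon)/2)^2$. For $a,b\in B_{E_t}$, the number
\[
\|a\|^2+\|b\|^2-2\Bigl\|\frac{a+b}{2}\Bigr\|^2
\]
is nonnegative, and it is at least $\gamma$ when $\|a-b\|\ge\varepsilon$.
\end{lem}

\begin{proof}
Write $r=\|a\|$, $s=\|b\|$ and $c=\|(a+b)/2\|$, where we may assume $r\ge s$. Since $2c\le r+s$,
\[
r^2+s^2-2c^2=(r-c)^2+(s-c)^2+2c(r+s-2c)\ge(r-c)^2 .
\]
If $\|a-b\|\ge\varepsilon$, then $\varepsilon/2\le r\le1$. Applying \eqref{eq:modulus} to $a/r$ and $b/r$ gives $r-c\ge r\delta(\varepsilon)\ge\varepsilon\delta(\varepsilon)/2$.
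\end{proof}

We keep the notation of Section~\ref{sec:measures}. In the next statement, $U$ stands for the set of coordinates already used.

\begin{prop}\label{prop:step}
If $U\subset\Gamma$ and $\mu(U)<\varepsilon$, then there is $D\subset\Gamma\setminus U$ with
\[
\mu(U\cup D)<\varepsilon\qquad\text{and}\qquad\|TP_D\|>\varepsilon .
\]
\end{prop}

\begin{proof}
Fix $\eta>0$ with $\mu(U)+4\eta/\gamma<\varepsilon$, and then $n$ with $q_n>q-\eta$. Choose, in this order,
\begin{itemize}
\item $u\in C_n$ with $Q(u)<q+\eta$;
\item $m\ge n$ with $\phi_m(u)=0$ and $\mu_m(U)<\varepsilon$;
\item $v\in C_m$ with $Q(v)<q+\eta$.
\end{itemize}
The vectors $u$ and $v$ exist because $q_n,q_m\le q$. The index $m$ exists by \eqref{eq:cluster}, since \eqref{eq:triangular} gives $\phi_m(u)=0$ for all large $m$. Set
\[
w=v-u,\qquad D=\{t\in\Gamma\setminus U:\|w(t)\|\ge\varepsilon\}.
\]

Apply Lemma~\ref{lem:square} to $u(t)$ and $v(t)$ and integrate. Since $(u+v)/2\in C_n$, we get
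\begin{equation}\label{eq:small}
\gamma\,\mu(D)\le Q(u)+Q(v)-2Q\Bigl(\frac{u+v}{2}\Bigr)<2(q+\eta)-2(q-\eta)=4\eta .
\end{equation}
Thus $\mu(U\cup D)<\varepsilon$.

Next, $\re\phi_m(w)=\re\phi_m(v)>5\varepsilon$ by \eqref{eq:triangular}. Split $w$ into its parts on $D$, on $U$, and on the rest of $\Gamma$. The first two have norm at most $2$ and the third has norm at most $\varepsilon$. Therefore
\[
5\varepsilon<|\phi_m(w)|\le2\mu_m(D)+2\mu_m(U)+\varepsilon<2\mu_m(D)+3\varepsilon .
\]
As $\phi_m\in T^*(B_{Y^*})$, it follows that $\|TP_D\|\ge\|\phi_m\circ P_D\|=\mu_m(D)>\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
We may assume that $\|T\|=1$. Starting from $U=\emptyset$, obtain $D_k$ by applying Proposition~\ref{prop:step} to $U=D_1\cup\dots\cup D_{k-1}$. The condition $\mu(U)<\varepsilon$ is preserved at each step, so the construction continues indefinitely.
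\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equivalent norm on $E$ induces an equivalent norm on $X=\ell_\infty(E)$, which affects neither conclusion. By Theorem~\ref{thm:enflo} we may thus take $E$ to be uniformly convex.

Let $T:X\to Y$ fail to be weakly compact. Theorem~\ref{thm:disjoint} gives $\varepsilon>0$, disjoint sets $D_k\subset\N$, and vectors $z_k\in B_X$ supported in $D_k$ with
\begin{equation}\label{eq:humps}
\|Tz_k\|>\varepsilon\qquad(k\in\N).
\end{equation}
For $\phi\in X^*$ we have $\sum_k|\phi(z_k)|\le\sum_k\mu_\phi(D_k)\le\|\phi\|$. Hence $\sum_kz_k$ is w.u.c., and $X$ has property $(V)$.

For the Grothendieck property we must rule out $Y=c_0$. Since the supports are disjoint, the coordinatewise sum
\begin{equation}\label{eq:S}
Sa=\sum_ka_kz_k\qquad(a\in\ell_\infty)
\end{equation}
defines a contraction $S:\ell_\infty\to X$. If $Y=c_0$, the functionals $\psi_n(a)=(TSa)_n$ are weak-$*$ null in $\ell_\infty^*$. By Lemma~\ref{lem:phillips} there is $N$ with $|\psi_n(e_k)|\le\varepsilon$ for all $n>N$ and all $k$. For each $n\le N$ we have $\psi_n(e_k)\to0$ as $k\to\infty$, because $\sum_k|\psi_n(e_k)|\le\|\psi_n\|$. Thus $\|Tz_k\|=\sup_n|\psi_n(e_k)|\le\varepsilon$ for large $k$, contrary to \eqref{eq:humps}.
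\end{proof}

The vectors $z_k$ also yield the operator-theoretic consequences drawn in \cite{LLWZ}. Here we use Rosenthal's lemma \cite[Lemma~1.1]{Rosenthal1970}: given measures $\nu_k$ on $\N$ with uniformly bounded masses, disjoint sets $D_k$ and $\eta>0$, there is an infinite $M\subset\N$ such that $\nu_k\bigl(\bigcup_{j\in M\setminus\{k\}}D_j\bigr)<\eta$ for all $k\in M$.

\begin{cor}[\cite{LLWZ}]
For super-reflexive $E$, an operator on $\ell_\infty(E)$ is either weakly compact or bounded below on a copy of $\ell_\infty$. In particular, operators from $\ell_\infty(E)$ into separable spaces are weakly compact, those into Schur spaces are compact, and the separable quotients of $\ell_\infty(E)$ are reflexive.
\end{cor}

\begin{proof}
For a non-weakly compact $T$, take $z_k$ and $S$ as in \eqref{eq:humps} and \eqref{eq:S}. Choose $y_k^*\in B_{Y^*}$ with $|y_k^*(Tz_k)|>\varepsilon$, and apply Rosenthal's lemma with $\nu_k=\mu_{T^*y_k^*}$ and $\eta=\varepsilon/2$. For $a\in\ell_\infty(M)$,
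\[
\|TSa\|\ge\sup_{k\in M}|y_k^*(TSa)|\ge\sup_{k\in M}\Bigl(\varepsilon|a_k|-\frac\varepsilon2\|a\|\Bigr)=\frac\varepsilon2\|a\|.
\]
So $S(\ell_\infty(M))$ is a copy of $\ell_\infty$ on which $T$ is bounded below. The remaining assertions hold because separable spaces and Schur spaces contain no copy of $\ell_\infty$, weakly compact subsets of Schur spaces are compact, and a weakly compact surjection has reflexive range.
\end{proof}

\section{Function modules}\label{sec:modules}

Let $K$ be a compact Hausdorff space. A \emph{function module} over $K$ with stalks $E_t$ is a closed subspace $Z$ of $X=\bigl(\bigoplus_{t\in K}E_t\bigr)_{\ell_\infty}$ such that $Z$ is stable under multiplication by $C(K)$, the function $t\mapsto\|z(t)\|$ is upper semicontinuous for each $z\in Z$, and the evaluations $Z\to E_t$ are onto. The next result is \cite[Theorem~1.2]{LLWZ} with two hypotheses removed: there $K$ is zero-dimensional and $Z$ is uniformly separable.

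\begin{thm}\label{thm:module}
A function module whose stalks have a common modulus of convexity has property $(V)$.
\end{thm}

\begin{proof}
We repeat Proposition~\ref{prop:step} with continuous functions in place of sets. First note that
\begin{equation}\label{eq:domination}
|\phi(x)|\le\int\|x(t)\|\,d\mu_\phi(t)\qquad(\phi\in X^*,\ x\in X),
\end{equation}
as in \cite[Section~3.1]{GHX}. Indeed, if $(A_i)$ is a finite partition of $K$ and $\|x(t)\|\le c_i$ on $A_i$, then $|\phi(x)|\le\sum_ic_i\mu_\phi(A_i)$, and these sums approximate the integral.

Let $T:Z\to Y$ be non-weakly compact with $\|T\|=1$, and take $\varepsilon$, $(x_n)\subset B_Z$ and $(\phi_m)$ from Lemma~\ref{lem:triangular}. Extend each $\phi_m$ to $X$ with the same norm, and define $\mu_m$ and $\mu$ as in Section~\ref{sec:measures}. By the Riesz representation theorem there is a positive regular Borel measure $\nu$ on $K$ with $\int g\,d\nu=\int g\,d\mu$ for all $g\in C(K)$. Define $Q$ on $Z$ by \eqref{eq:Q} with $\nu$ in place of $\mu$; the integrand is Borel by upper semicontinuity. Let $C_n$, $q_n$ and $q$ be defined from this $Q$ as before, and let $\gamma$ be as in Lemma~\ref{lem:square}.

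Suppose that $g\in C(K)$, $0\le g\le1$ and $\int g\,d\nu<\varepsilon$. We claim that there are $f\in C(K)$ and $w\in2B_Z$ with
\begin{equation}\label{eq:module-step}
0\le f\le1-g,\qquad\int(g+f)\,d\nu<\varepsilon,\qquad\|T(fw)\|>2\varepsilon .
\end{equation}
Fix $\eta>0$ with $\int g\,d\nu+4\eta/\gamma<\varepsilon$, and $n$ with $q_n>q-\eta$. Choose $u\in C_n$ with $Q(u)<q+\eta$. Since $\int g\,d\mu<\varepsilon$, there is $m\ge n$ with $\phi_m(u)=0$ and $\int g\,d\mu_m<\varepsilon$. Choose $v\in C_m$ with $Q(v)<q+\eta$, and put $w=v-u$. Then $\re\phi_m(w)>5\varepsilon$.

The set $A=\{t:\|w(t)\|\ge\varepsilon\}$ is closed, and the computation \eqref{eq:small} gives $\nu(A)<4\eta/\gamma$. By regularity and Urysohn's lemma there is $h\in C(K)$ with $\mathbf 1_A\le h\le1$ and $\int h\,d\nu<4\eta/\gamma$. The function $f=(1-g)h$ satisfies the first two conditions in \eqref{eq:module-step}. Since $1-f=g$ on $A$, we have
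\[
(1-f(t))\|w(t)\|\le2g(t)+\varepsilon\qquad(t\in K).
\]
By \eqref{eq:domination}, $|\phi_m(w-fw)|<3\varepsilon$. Hence $\|T(fw)\|\ge|\phi_m(fw)|>2\varepsilon$, which proves the claim.

Starting from $g=0$, obtain $f_k$ and $w_k$ by applying the claim to $g=f_1+\dots+f_{k-1}$. Then $f_k\ge0$ and $\sum_kf_k\le1$, so $\|\sum_{k\le N}\alpha_kf_kw_k\|\le2$ whenever $|\alpha_k|\le1$. Thus $\sum_kf_kw_k$ is w.u.c.\ in $Z$, while $\|T(f_kw_k)\|>2\varepsilon$ for every $k$.
\end{proof}

\end{document}
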